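# A short proof of Han's measure rigidity theorem, for all Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** B.-X. Han proved the following rigidity theorem. If the closure of a Riemannian domain satisfies CD(K,∞) for some measure of full support, then the domain is geodesically convex, the measure is $e^{-V}\mathrm{vol}$ with $V$ semiconvex, and the space is RCD(K,∞). He assumed that the boundary is Lipschitz and almost everywhere $C^2$. We give a short proof that does not need the $C^2$ assumption. The main observation is that a shortest path can only graze a boundary point that has a tangent plane, and grazing paths spend too much time near the boundary to carry a transport of bounded density.

## 1. Introduction

### Setting and statement

Let $(M,g)$ be a complete $n$-dimensional Riemannian manifold with distance $d_g$, volume $\mathrm{vol}$ and balls $B_r(x)$. Let $\Omega\subset M$ be a nonempty open set with Lipschitz boundary, possibly empty. Thus each boundary point has a smooth chart in which $\Omega=\{x_n>\varphi(x')\}$ with $\varphi$ Lipschitz. We take $\Omega$ connected; otherwise treat each component separately.

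Let $X=\overline\Omega$, and let $d$ be the infimum of lengths of curves in $X$. Since curves can be pushed inwards, this is also the completion of the length metric of $\Omega$. We have $d\ge d_g$, the two metrics are locally comparable, and they agree near each point of $\Omega$. So $(X,d)$ is a proper geodesic space.

A *shortest path* is a constant-speed $d$-minimizing curve in $X$, parametrized by $[0,1]$ unless stated otherwise. A *geodesic* is a Riemannian geodesic of $M$.

Let $m$ be a locally finite Borel measure on $M$ with support $X$. Put $\operatorname{Ent}(\mu)=\int\log\rho\,d\mu$ if $\mu=\rho m$ and $(\log\rho)^+\in L^1(\mu)$, and $\operatorname{Ent}(\mu)=+\infty$ otherwise. The space $(X,d,m)$ is CD(K,∞) if any $\mu_0,\mu_1\in\mathcal P_2(X)$ with entropy $<+\infty$ are joined by a $W_2$-geodesic along which

$$\operatorname{Ent}(\mu_t)\le(1-t)\operatorname{Ent}(\mu_0)+t\operatorname{Ent}(\mu_1)-\tfrac K2t(1-t)W_2^2(\mu_0,\mu_1).$$

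It is RCD(K,∞) if, in addition, its Cheeger energy is a quadratic form.

**Theorem.** *Suppose that $(X,d,m)$ is CD(K,∞). Then:*

1. *Every shortest path is a geodesic of $M$.*
2. *We have $m(\partial\Omega)=0$ and $m=e^{-V}\mathrm{vol}$ on $\Omega$, where $V$ is locally Lipschitz and locally semiconvex. Along every unit-speed geodesic $\sigma$ in $\Omega$,*
$$(V\circ\sigma)''+\operatorname{Ric}(\dot\sigma,\dot\sigma)\ge K\quad\text{in the sense of distributions.}\tag{1}$$
3. *The space $(X,d,m)$ is RCD(K,∞).*

*Conversely, 1 and 2 imply CD(K,∞). In particular, $(X,d,\mathrm{vol})$ is CD(K,∞) if and only if 1 holds and $\operatorname{Ric}\ge K$ on $\Omega$.*

By (1), the semiconvexity constant of $V$ is uniform on bounded sets, up to the boundary.

### Previous results

Han's main theorem [H] consists of 1–3, without the inequality (1), together with the last sentence above. It assumes in addition that $\partial\Omega$ is $C^2$ outside an $\mathcal H^{n-1}$-null set. I know of no other proof of the full statement.

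Related results have stronger hypotheses on the space or the measure:

- Cavalletti–Mondino [CM] and Kell [Ke] prove absolute continuity under finite-dimensional conditions.
- Kapovitch–Kell–Ketterer [KKK] obtain a semiconcave density on RCD(K,N) spaces, $N<\infty$, with an upper curvature bound.
- Kapovitch–Zhu [KZ] allow rougher boundaries. They assume that the space is noncollapsed RCD(K,n) and use the structure theory of such spaces.
- Li [L] proves a local version of the boundary rigidity for smooth boundaries.

For $X=\mathbb R^n$ and $K=0$, assertion 2 follows from Borell's theorem on log-concave measures [B]. For smooth weights and no boundary, the equivalence of CD(K,∞) with (1) is classical [CMS, vRS, S]. See [MR] for less regular weights.

### What is new

Han's proof has three main stages.

- Absolute continuity comes from packing about $r^{-n}$ disjoint transported measures, followed by a separate argument that removes the singular part.
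- Regularity of $V$ comes from an analysis of its sublevel sets and of its limits along almost all geodesics.
- Convexity comes from the $L^1$ needle decomposition, the conversion of $L^1$-optimal couplings into $L^2$-optimal ones, and the Alexander–Berg–Bishop regularity theorem for geodesics around obstacles.

Here a single pointwise inequality replaces the first two stages (Section 3). The parallelogram law and an occupation-time estimate replace the third (Section 4). No needle decomposition, obstacle regularity theory or second derivative of the boundary is used. As a result, the theorem holds for **every Lipschitz domain**. Open sets with arbitrary boundary are not treated.

## 2. Quoted facts

We use three general facts, all of which are also used in [H]. A fourth, needed only for the converse, is stated in Section 6. Write $e_t(\gamma)=\gamma_t$, and let $\omega_n$ be the volume of the Euclidean unit ball.

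**(F1) Differentiation of measures** [Ru, Ch. 7]. Let $m=f\,\mathrm{vol}+m_s$ be the Lebesgue decomposition. As $r\to0$, the ratio $m(B_r(x))/(\omega_nr^n)$ tends to $f(x)<\infty$ for vol-a.e. $x$, and to $+\infty$ for $m_s$-a.e. $x$.

**(F2) Lifting** [Vi, Cor. 7.22]. The $W_2$-geodesics are the curves $\mu_t=(e_t)_\#\pi$, where $\pi$ is an *optimal plan*: a probability measure on shortest paths whose endpoint coupling is optimal.

**(F3) Rajala's bound** [Ra, Thm. 1.3]. In a CD(K,∞) space, two probability measures with bounded supports and bounded $m$-densities are joined by a $W_2$-geodesic with $\mu_t\le Cm$, for a constant $C$ independent of $t$.

Let $A,B\subset X$ be bounded Borel sets of positive measure, and let $W$ be the $W_2$-distance between the normalized restrictions of $m$ to them. Let $Z$ be a Borel set containing $\gamma_t$ for every shortest path $\gamma$ from $A$ to $B$. By (F2) and Jensen's inequality, any $W_2$-geodesic between these two measures has $\operatorname{Ent}(\mu_t)\ge-\log m(Z)$. So CD(K,∞) gives the usual Brunn–Minkowski inequality

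$$\log m(Z)\ge(1-t)\log m(A)+t\log m(B)+\tfrac K2t(1-t)W^2.\tag{2}$$

In Sections 3–5 we assume CD(K,∞).

## 3. The measure

For **every** $x\in X$ define

$$V(x)=\limsup_{r\to0}\,\log\frac{\omega_nr^n}{m(B_r(x))}\in[-\infty,+\infty].$$

We apply (2) to shrinking balls. This idea goes back to Borell [B], and is used on manifolds in [vRS, H]. We apply it before knowing anything about absolute continuity.

Every point of $M$ is the centre of arbitrarily small balls $U$ with the following properties. We call them *small balls*.

- Points $x,y\in U$ are joined by a unique minimizing geodesic $\gamma^{xy}_t=\exp_x(t\exp_x^{-1}y)$. It lies in $U$ and depends smoothly on $(x,y,t)$.
- The diameter of $U$ is less than the injectivity radius at each point of $U$. In particular, $y\mapsto\gamma^{xy}_{1/2}$ is an open map.
- For some $\kappa\geq0$, the curvature satisfies $|R(u,v)v|\le\kappa|u||v|^2$ on $U$, and $\kappa(\operatorname{diam}U)^2\le1$.

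Call a pair $x,y\in X\cap U$ *free* if $\gamma^{ab}$ lies in $X$ for all $a,b\in X$ sufficiently close to $x,y$ respectively. Then $\gamma^{ab}$ is the only shortest path from $a$ to $b$. Freeness is an open condition, and all pairs are free if $U\subset\Omega$.

**Lemma 1.** *Let $(x,y)$ be free, with $V(x),V(y)<+\infty$. Put $\ell=d_g(x,y)$ and $\Lambda=n\kappa+|K|/2$. Then, for $0<t<1$,*

$$V(\gamma^{xy}_t)\le(1-t)V(x)+tV(y)+\Lambda\,t(1-t)\ell^2.\tag{3}$$

*Proof.* The differential of $(x,y)\mapsto\gamma_t^{xy}$ sends $(J(0),J(1))$ to $J(t)$, where $J$ is a Jacobi field along $\gamma^{xy}$. In a parallel orthonormal frame, $J''=-\ell^2R_tJ$ with $\|R_t\|\le\kappa$. Hence

$$J(t)=(1-t)J(0)+tJ(1)+\ell^2\int_0^1G(t,u)R_uJ(u)\,du,\tag{4}$$

where $G(t,u)=\min(t,u)-tu\ge0$ and $\int_0^1G(t,u)\,du=t(1-t)/2$.

If $|J(0)|,|J(1)|\le1$, then (4) gives first $\max|J|\le2$, and then $|J(t)|\le1+\kappa t(1-t)\ell^2$. Fix any $\lambda>1+\kappa t(1-t)\ell^2$. For all small $r$ we may therefore use (2) with

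$$A=B_r(x)\cap X,\qquad B=B_r(y)\cap X,\qquad Z=B_{\lambda r}(\gamma^{xy}_t).$$

As $r\to0$ we have $W\to\ell$, and we obtain

$$V(\gamma^{xy}_t)\le(1-t)V(x)+tV(y)+n\log\lambda-\tfrac K2t(1-t)\ell^2.$$

Let $\lambda$ decrease to $1+\kappa t(1-t)\ell^2$. ∎

**Proposition 2.** *The function $V$ is finite, locally semiconvex and locally Lipschitz on $\Omega$. Moreover $m=e^{-V}\mathrm{vol}|_\Omega$, and $e^{-V}$ is bounded on each compact subset of $X$.*

*Proof.* **Step 1: $V$ is locally bounded above on $\Omega$.** Let $U\subset\Omega$ be a small ball centred at $p$. By (F1), $V<+\infty$ holds $m$-a.e. Since $m$ has full support, the set $P=U\cap\{V<+\infty\}$ is dense in $U$. Choose $x_0,\dots,x_n\in P$ so that the vectors $\exp_{x_0}^{-1}x_i$, $1\le i\le n$, form a basis.

Define $F(t_1,\dots,t_n)$ as follows: start at $x_0$, move the fraction $t_1$ of the way to $x_1$, then the fraction $t_2$ of the way to $x_2$, and so on. By (3), $V$ is bounded above on $F([0,1]^n)$. Since $\partial_iF(0)=\exp_{x_0}^{-1}x_i$, the inverse function theorem shows that this image contains a nonempty open set $O\subset U$.

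The geodesic reflection of $O$ in $p$ is open in $U$, so it contains some $x\in P$. The midpoints $\gamma^{xy}_{1/2}$, $y\in O$, fill a neighbourhood of $p$. By (3), $V$ is bounded above there.

**Step 2: $V$ is locally bounded below on $X$.** Let $p\in X$, and work in a small ball centred at $p$. There is $q\in\Omega$ such that $(p,q)$ is free and its midpoint lies in $\Omega$.

Indeed, if $p\in\Omega$, take $q=p$. Otherwise take $q=\exp_p(\varepsilon\partial_n)$ in a boundary chart, with $\varepsilon>0$ small. For $(x,y)$ near $(p,q)$, the velocity of $\gamma^{xy}$ stays in the open cone $\{v_n>\operatorname{Lip}(\varphi)|v'|\}$. So the height $x_n-\varphi(x')$ strictly increases along $\gamma^{xy}$, which proves the claim.

By (F1) we can fix $z\in\Omega$, as close as we wish to $\gamma^{pq}_{1/2}$, with $V(z)>-\infty$. For $x\in X$ near $p$, the point $y=\exp_x(2\exp_x^{-1}z)$ is then near $q$. Thus $(x,y)$ is free, its midpoint is $z$, and $V(y)$ is bounded above by Step 1. By (3), either $V(x)=+\infty$ or $V(x)\ge2V(z)-C$, with $C$ independent of $x$.

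**Step 3: conclusion.** By (F1), $V=-\infty$ holds $m_s$-a.e., so Step 2 forces $m_s=0$. Therefore $m=e^{-V}\mathrm{vol}|_X$, with density locally bounded on $X$. A Lipschitz boundary has zero volume, so $m(\partial\Omega)=0$.

Take a small ball $B_{2r}(p)\subset\Omega$ on which $V$ is bounded. By (3), the function $V(\sigma(s))+\Lambda s^2$ is convex along each unit-speed geodesic segment $\sigma$ in this ball. This is semiconvexity. A segment in $B_r(p)$ extends by length $r$ at both ends within $B_{2r}(p)$. Monotonicity of the difference quotients of a convex function then bounds the slope of $V$ on that segment, uniformly over all such segments. So $V$ is Lipschitz on $B_r(p)$. ∎

## 4. The boundary

If $\partial\Omega=\emptyset$, assertion 1 is trivial. Otherwise let $\delta=d_g(\cdot,\partial\Omega)$. Call a boundary point *regular* if, in some boundary chart, $\varphi$ is differentiable at the corresponding point. Let $S$ be the set of the remaining boundary points. For each compact $Q\subset X$ and $0<\varepsilon<1$,

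$$\mathcal H^{n-1}(S)=0,\qquad \mathrm{vol}\big(Q\cap\{\delta<\varepsilon\}\big)\le C_Q\,\varepsilon.\tag{5}$$

The first statement is Rademacher's theorem. The second holds because a compact piece of a Lipschitz graph is covered by $O(\varepsilon^{1-n})$ balls of radius $\varepsilon$.

**Lemma 3 (shortest paths graze).** *Let $\gamma:(-s_0,s_0)\to X$ be a unit-speed shortest path such that $p=\gamma(0)$ is a regular boundary point. Then $\delta(\gamma(s))=o(|s|)$ as $s\to0$.*

*Proof.* Centre the chart at $p$, and let $|\cdot|$ be the Euclidean norm defined by $g_p$. Within distance $O(s)$ of $p$, Riemannian and Euclidean lengths agree up to a factor $1+o(1)$. Differentiability means that

$$x_n-\varphi(x')=h(x)+o(|x|)$$

for a linear function $h$ with $h(\partial_n)=1$.

For $s>0$ put $a=\gamma(-s)$ and $b=\gamma(s)$. Then $|a|,|b|\le s+o(s)$. Since $a,b\in X$, we also have $h(a),h(b)\ge-o(s)$.

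By linearity, $h\ge-o(s)$ on the straight segment from $a$ to $b$. So this segment lies in $X$ once it is raised by a suitable amount $o(s)$ in the direction $\partial_n$. Joining it to $a$ and $b$ by vertical segments gives

$$2s=d(a,b)\le|a-b|+o(s).$$

By the parallelogram law,

$$|a+b|^2=2|a|^2+2|b|^2-|a-b|^2\le o(s^2).$$

Hence $h(a)+h(b)=o(s)$. Both terms are at least $-o(s)$, so both are $o(s)$. Thus $a$ and $b$ lie at height $o(s)$ above the graph. ∎

**Lemma 4 (almost every path misses the boundary).** *Let $\pi$ be a probability measure on shortest paths contained in a compact set $Q\subset X$. Suppose that $(e_t)_\#\pi\le C\,\mathrm{vol}$ for all $t\in[0,1]$. Then $\pi$-almost every path lies in $\Omega$.*

*Proof.* Let $D\ge1$ bound the speeds of the paths. For a Borel set $E$, let $T_E(\gamma)$ be the Lebesgue measure of $\{t:\gamma_t\in E\}$. By Fubini's theorem,

$$\int T_E\,d\pi\le C\,\mathrm{vol}(E\cap Q).\tag{6}$$

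Almost every path has both endpoints in $\Omega$, because $\mathrm{vol}(\partial\Omega)=0$. We consider only such paths.

*Points of $S$.* This is a standard covering argument; compare [CC, §3]. Let $q\in Q$ and $r<1$. A path that meets $B_r(q)$ spends time at least $r/D$ in $B_{2r}(q)$. By (6), such paths have measure at most $C'r^{n-1}$, with $C'$ independent of $q$ and $r$. By (5), $S\cap Q$ can be covered by such balls with $\sum r_i^{n-1}$ arbitrarily small. So almost no path meets $S$.

*Regular points.* Suppose that $\gamma_\tau$ is a regular boundary point, where $0<\tau<1$. Fix $N>0$. By Lemma 3, for all sufficiently small $\varepsilon$ we have $\delta(\gamma_t)<\varepsilon$ whenever $|t-\tau|\le N\varepsilon$. Since $N$ is arbitrary,

$$\varepsilon^{-1}T_{\{\delta<\varepsilon\}}(\gamma)\to\infty\qquad(\varepsilon\to0).$$

On the other hand, Fatou's lemma, (5) and (6) give

$$\int\liminf_{j\to\infty}\,j\,T_{\{\delta<1/j\}}\,d\pi\le C\,C_Q<\infty.$$

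So almost no path meets a regular point. ∎

**Proof of assertion 1.** Let $x,y\in X$ satisfy $d(x,y)<\operatorname{inj}(x)$, where $\operatorname{inj}$ is the injectivity radius of $M$, a positive continuous function. Apply (F3) and (F2) to the normalized restrictions of $m$ to $B_r(x)$ and $B_r(y)$.

The paths of the resulting plan lie in a compact set, on which $m\le C\,\mathrm{vol}$ by Proposition 2. By Lemma 4, some shortest path from a point $x_r\in B_r(x)$ to a point $y_r\in B_r(y)$ lies in $\Omega$. It is therefore a geodesic. For small $r$ its length is less than $\operatorname{inj}(x_r)$, so $d(x_r,y_r)=d_g(x_r,y_r)$. Letting $r\to0$ gives

$$d(x,y)=d_g(x,y)\qquad\text{whenever } d(x,y)<\operatorname{inj}(x).\tag{7}$$

Thus **every** shortest path is locally minimizing in $M$, and so is a geodesic. ∎

## 5. The RCD property and the sharp constant

**Proof of assertion 3.** Up to a constant factor, the Cheeger energy is

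$$\operatorname{Ch}(f)=\inf\Big\{\liminf_j\int(\operatorname{lip}f_j)^2\,dm:\ f_j\text{ Lipschitz},\ f_j\to f\text{ in }L^2(m)\Big\},$$

where $\operatorname{lip}$ is the pointwise Lipschitz constant. By Proposition 2 and Rademacher's theorem, $\operatorname{lip}f_j=|\nabla f_j|_g$ holds $m$-a.e. So the functional being relaxed satisfies the parallelogram identity. Adding and subtracting approximating sequences gives

$$\operatorname{Ch}(f+h)+\operatorname{Ch}(f-h)\le2\operatorname{Ch}(f)+2\operatorname{Ch}(h).$$

Applying this to the pair $f+h$, $f-h$ gives the reverse inequality. Hence $\operatorname{Ch}$ is quadratic. ∎

Han's three rigidity assertions are now proved. The inequality (1) and the converse follow by classical arguments, which we include for completeness.

**Proof of (1).** We follow the idea of [vRS]. Put $x=\sigma(s-h)$, $z=\sigma(s)$ and $y=\sigma(s+h)$, with $h>0$ small. Let $R=R(\cdot,\dot\sigma)\dot\sigma$ at $z$, so that $\operatorname{tr}R=\operatorname{Ric}(\dot\sigma,\dot\sigma)$.

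Use (4) with $\ell=2h$ and $|J(0)|,|J(1)|\le1$. We have $R_u=R+O(h)$ and $J(u)=(1-u)J(0)+uJ(1)+O(h^2)$. Therefore

$$J(\tfrac12)=\big(I+\tfrac{h^2}2R\big)\frac{J(0)+J(1)}2+O(h^3).$$

Let $E\subset T_zM$ be the image of the unit ball under $(1+Ch^3)(I+\frac{h^2}2R)$, with $C$ sufficiently large. For fixed $h$ and small $r$, all midpoints between $B_r(x)$ and $B_r(y)$ lie in $\exp_z(rE)$. The volume of $E$ is $\omega_n\big(1+\frac{h^2}2\operatorname{tr}R+O(h^3)\big)$.

Apply (2) and let $r\to0$. Since $V$ is continuous, we get

$$V(x)-2V(z)+V(y)\ge\big(K-\operatorname{Ric}(\dot\sigma,\dot\sigma)\big)h^2-O(h^3),$$

locally uniformly in $s$. Divide by $h^2$, integrate against a nonnegative test function of $s$, and let $h\to0$. ∎

## 6. The converse

We use the Jacobian formula of Cordero-Erausquin, McCann and Schmuckenschläger [CMS]; see also [Vi, Thms. 8.7 and 11.3, Ch. 14]. It requires no curvature hypothesis.

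**(F4)** Let $\pi$ be an optimal plan for $(M,d_g)$ whose paths lie in a compact set, and let $\mu_s=(e_s)_\#\pi$.

- (a) If $\mu_0\ll\mathrm{vol}$, then $\mu_s\ll\mathrm{vol}$ for $s<1$.
- (b) If also $\mu_1\ll\mathrm{vol}$, write $\mu_s=f_s\mathrm{vol}$. Almost every $\gamma$ carries a smooth positive function $\mathcal J_\gamma$ on $[0,1]$ with $(\log\mathcal J_\gamma)''\le-\operatorname{Ric}(\dot\gamma,\dot\gamma)$. For each $s$, the identity $f_s(\gamma_s)\mathcal J_\gamma(s)=f_0(\gamma_0)$ holds $\pi$-a.e.

Shortest paths of $X$ need not minimize globally in $M$. We therefore apply (F4) in small pieces, as in the usual local-to-global argument [S].

Assume 1 and 2. Then (7) holds, so nearby points $x,y\in X$ are joined within $X$ by $\gamma^{xy}$.

*A shortest path with endpoints in $\Omega$ stays in $\Omega$.* Otherwise, let $\tau$ be its first time on $\partial\Omega$. For small $\varepsilon$, put $x=\gamma_{\tau-\varepsilon}\in\Omega$ and $y=\gamma_{\tau+\varepsilon}$. The midpoints $\gamma^{ay}_{1/2}$, for $a$ near $x$, lie in $X$ and fill a neighbourhood of $\gamma_\tau$ in $M$. This is impossible at a boundary point of a Lipschitz domain.

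Now let $\pi$ be an optimal plan in $X$ between measures $\rho_0m$ and $\rho_1m$ of entropy $<+\infty$. Fix $t\in(0,1)$.

*The map $e_t$ is injective on $\operatorname{supp}\pi$.* Suppose that $\gamma,\eta\in\operatorname{supp}\pi$ have lengths $a,b$ and that $\gamma_t=\eta_t$. Exchanging their tails and using cyclical monotonicity gives

$$a^2+b^2\le d(\gamma_0,\eta_1)^2+d(\eta_0,\gamma_1)^2\le a^2+b^2-2t(1-t)(a-b)^2.$$

So $a=b$, and the exchanged curves are shortest paths. By assertion 1 they are geodesics, which forces $\gamma=\eta$.

*The entropy inequality.* Partition $\operatorname{supp}\pi$ into countably many Borel sets $\Gamma_i$, and discard the null ones. By (7) and separability, we can choose them so small in the uniform distance that each has the following property. There is a subdivision $0=t_0<\dots<t_N=1$, containing $t$, such that for each $0<k<N$ all the arcs $\gamma([t_{k-1},t_{k+1}])$, $\gamma\in\Gamma_i$, lie in one compact set on which $d=d_g$.

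Restricting an optimal plan to a set of paths and to a time interval preserves optimality [Vi, Thm. 7.30]. So, after normalization, (F4) applies to $\pi|_{\Gamma_i}$ on each interval $[t_{k-1},t_{k+1}]$. By (a) and induction on $k$, we can write $(e_{t_k})_\#(\pi|_{\Gamma_i})=\rho^i_{t_k}m$. By (b), for almost every $\gamma\in\Gamma_i$ there are constants $c_k(\gamma)$ with

$$\log\rho^i_s(\gamma_s)=c_k(\gamma)-\log\mathcal J_{\gamma,k}(s)+V(\gamma_s),\qquad s\in\{t_{k-1},t_k,t_{k+1}\}.$$

By (1), the right side has second derivative at least $K|\dot\gamma|^2$ on $(t_{k-1},t_{k+1})$. Hence $\log\rho_s^i(\gamma_s)-\frac K2|\dot\gamma|^2s^2$ is convex on each three consecutive points of the subdivision, and therefore on the whole subdivision.

We have $\rho_0^i\le\rho_0$ and $\rho_1^i\le\rho_1$. Since $e_t$ is injective, the measures $\rho^i_tm$ are mutually singular. So the density $\rho_t=\sum_i\rho_t^i$ of $(e_t)_\#\pi$ satisfies $\rho_t(\gamma_t)=\rho_t^i(\gamma_t)$ for almost every $\gamma\in\Gamma_i$. Consequently, $\pi$-a.e.,

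$$\log\rho_t(\gamma_t)\le(1-t)\log\rho_0(\gamma_0)+t\log\rho_1(\gamma_1)-\tfrac K2t(1-t)\,d(\gamma_0,\gamma_1)^2.$$

Integrating against $\pi$ gives CD(K,∞).

Finally, for $V=0$ the inequality (1) says exactly that $\operatorname{Ric}\ge K$ on $\Omega$. This proves the last sentence of the Theorem. ∎
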